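\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Fil}{\mathit{Fil}}

\title{A short proof of the de Rham periodicity theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Krishnamoorthy and Sheng that
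motivic de Rham bundles over smooth complex curves are periodic. The main
step is a count of idempotents in a product of matrix algebras. Parabolic
bundles, stability and the Simpson correspondence are not used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A differential equation of geometric origin keeps a trace of that origin
after reduction modulo a prime. For the cohomology of a smooth projective
family, the crystalline Frobenius allows one to rebuild the Gau{\ss}-Manin
connection modulo $p$ from its Kodaira-Spencer map, by means of the inverse
Cartier transform of Ogus-Vologodsky \cite{OV}. A direct factor of the
cohomology need not be preserved by this operation. Krishnamoorthy and Sheng
\cite{KS} showed that it nevertheless returns to itself after a bounded
number of steps, and they conjectured that this property characterizes the
irreducible equations of geometric origin. The purpose of this article is to
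give a simpler proof of their theorem.

We first recall its terms. A \emph{de Rham bundle} over a smooth curve is a
flat bundle $(V,\nabla)$ with a \emph{Hodge filtration}, that is, a finite
decreasing filtration $\Fil$ by subbundles satisfying Griffiths
transversality. It has \emph{level} $\leq w$ if $\Fil^0=V$ and
$\Fil^{w+1}=0$. The basic example is the \emph{Gau{\ss}-Manin system}
$H^w_{dR}(X/U)$ of a smooth projective morphism $X\to U$.

\begin{definition}\label{def:motivic}
A de Rham bundle $V$ over a connected smooth complex curve $U$ is
\emph{motivic} if, over some nonempty open subset $U^\circ\subset U$, it is
isomorphic to a flat subbundle of a Gau{\ss}-Manin system
$H^w_{dR}(X/U^\circ)$, equipped with the induced filtration.
\end{definition}

The family $X$ is not required to extend over $U$.

Now consider a smooth curve over an algebraically closed field $k$ of
characteristic $p>0$, with a lifting to $W_2(k)$. To a de Rham bundle $V$ of
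level $\leq p-1$ one attaches the flat bundle
$$
\Phi(V):=C^{-1}(\Gr V),
$$
the inverse Cartier transform of the associated graded Higgs bundle. We call
$\Phi$ the \emph{flow operator}. Following \cite{LSZ19} and \cite[\S4]{KS},
$V$ is \emph{periodic of period $f$} if there are de Rham bundles
$V_0=V,V_1,\dots,V_{f-1}$ of level $\leq p-1$ and isomorphisms of flat
bundles
$$
\Phi(V_0)\cong V_1,\quad \Phi(V_1)\cong V_2,\quad\dots,\quad
\Phi(V_{f-1})\cong V_0.
$$

\begin{definition}\label{def:periodic}
A de Rham bundle $V$ over a smooth complex curve $U$ is \emph{periodic} if
there are an integer $f$ and a spreading-out of $(U,V)$ over $S=\Spec A$,
with $A\subset\C$ a finitely generated ring, such that the following holds
after removing a proper closed subset from $S$. For every geometric point
$s$ of positive characteristic, and every lifting
$\tilde s\colon\Spec W_2(k(s))\to S$ of $s$, the reduction $V_s$ is periodic
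of period at most $f$ with respect to $U_{\tilde s}$.
\end{definition}

\begin{theorem}[{Krishnamoorthy-Sheng \cite[Theorem 1.3]{KS}}]\label{main}
Every motivic de Rham bundle over a smooth complex curve is periodic.
\end{theorem}

Like the original proof, ours starts from the semistable reduction theorem,
Deligne's theorems on canonical extensions and semisimplicity, and Faltings'
theorem that the \emph{whole} Gau{\ss}-Manin system of a \emph{semistable}
family is fixed by $\Phi$. Two difficulties then remain: one must pass to
direct factors, and one must come down from the ramified cover over which the
family is semistable.

Li and Sheng \cite[\S2]{LS} dealt with the first difficulty for the Higgs
bundles of semistable families. They obtain polystability from Simpson's
correspondence \cite{Si}, and show that the flow permutes the stable factors.
Krishnamoorthy and Sheng treat the general case by extending the
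Ogus-Vologodsky correspondence to parabolic bundles. They carry parabolic
stability and irreducibility to characteristic $p$, and they iterate the flow
until the isomorphism found on a cyclic cover becomes equivariant.

We replace these arguments by two observations.
\begin{itemize}
\item[(i)] All that is needed about the irreducible factors $M_j$ is the
conclusion of Schur's lemma, $\dim\Hom(M_i,M_j)=\delta_{ij}$. Over a
projective curve this is a condition on the rank of a linear map, so it
survives reduction modulo $p$. A count of idempotents then forces $\Phi$ to
permute the factors.
\item[(ii)] The isomorphism of Faltings need not be shown to be equivariant.
We replace the Gau{\ss}-Manin system by the direct sum of its Galois
conjugates, on which the sum of the conjugates of \emph{any} isomorphism is
equivariant.
\end{itemize}
As a result we use no parabolic structures, no harmonic metrics and no notion
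of stability. We do not even use that $C^{-1}$ is an equivalence of
categories. No result of \cite{KS} or \cite{LS} is assumed.

The idea of deriving periodicity from a permutation of finitely many factors
is taken from \cite{LS}; Esnault and Groechenig \cite{EG} argue in a similar
way with the finite set of rigid connections. The use of equivariant bundles
on a cover comes from \cite{KS}, where, following Biswas \cite{Bi}, they
serve to construct the parabolic theory. Our count of idempotents is an
elementary case of the Krull-Schmidt theorem.

The article has three further sections.
\begin{itemize}
\item In Section \ref{sec:flow}, we recall the flow operator and describe
its behavior under ramified covers.
\item In Section \ref{sec:GM}, we decompose an equivariant Gau{\ss}-Manin
system over $\C$.
\item In Section \ref{sec:proof}, we reduce modulo $p$ and prove Theorem
\ref{main}.
\end{itemize}

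\medskip
{\bf Notations.}
\begin{itemize}
\item $k$ is an algebraically closed field of characteristic $p>2$.
\item A \emph{log curve} $(C,D)$ is a smooth curve with a divisor which is
\'etale over the base. We write $\omega=\Omega^1_C(\log D)$. Flat bundles and
de Rham bundles over $(C,D)$ may have logarithmic poles along $D$.
\item A \emph{cover} $(Y,B)\to(C,D)$ is a finite log \'etale morphism. Thus
it is \'etale outside $D$ and tamely ramified along $D$, and $B$ has support
the preimage of $D$.
\item If a finite group $G$ acts on $(Y,B)$, an \emph{equivariant} flat or de
Rham bundle is one with a compatible action of $G$ preserving all its
structures. $\Hom_G$ denotes the horizontal equivariant maps, with \emph{no}
condition on filtrations.
\item For a projective semistable family $\varphi$ over $C$, smooth outside
$D$, the \emph{logarithmic Gau{\ss}-Manin system} of degree $w$ is
$R^w\varphi_*$ of the relative logarithmic de Rham complex, with its
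connection and Hodge filtration.
\end{itemize}

\section{The flow operator and ramified covers}\label{sec:flow}

\begin{notation}
In this section $(C,D)$ is a log curve over $k$, not necessarily projective,
with a lifting $(\tilde C,\tilde D)$ to $W_2(k)$. The absolute Frobenius is
denoted by $F$, and de Rham bundles have level $\leq p-1$.
\end{notation}

We use the explicit description of $C^{-1}$ given in \cite[\S2]{LSZ15} and,
in the logarithmic case, in the appendix of \cite{LSYZ}. Cover $\tilde C$ by
affine open subsets $\tilde C_\alpha$. On each of them choose a \emph{log
Frobenius lifting} $\tilde F_\alpha$, that is, a lifting of $F$, semilinear
over $W_2(k)$, which sends a local equation $t$ of $\tilde D$ to $t^p$ times
a unit. There are linear maps $\zeta_\alpha\colon F^*\omega\to\omega$ over
$C_\alpha$ and $h_{\alpha\beta}\colon F^*\omega\to\sO$ over
$C_\alpha\cap C_\beta$, characterized by
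$$
\zeta_\alpha(F^*du)=\frac{d\tilde F_\alpha^*\tilde u}{p},\qquad
h_{\alpha\beta}(F^*du)=
\frac{\tilde F_\alpha^*\tilde u-\tilde F_\beta^*\tilde u}{p},
$$
where $\tilde u$ lifts the function $u$. If $\Gr V=(E,\theta)$, then
$\Phi(V)$ is obtained by gluing the flat bundles
$$
\bigl(F^*E|_{C_\alpha},\ \nabla_{can}+\zeta_\alpha(F^*\theta)\bigr)
\quad\text{by means of}\quad \exp\bigl(h_{\alpha\beta}(F^*\theta)\bigr).
$$
Up to canonical isomorphism, the result does not depend on the
$\tilde C_\alpha$ and the $\tilde F_\alpha$. The convention of \cite{OV}
differs by the sign of $\theta$. This does not matter, since
$(E,\theta)\cong(E,-\theta)$ for a graded Higgs bundle.

The formulas show that $\Phi$ preserves ranks and direct sums, commutes with
restriction to open subsets, and is insensitive to a shift of the filtration.
They also show that if $V$ has no poles, then $\Phi(V)$ is the same whether
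it is formed on $(C,D)$ or on $(C,\emptyset)$.

Suppose that $G$ acts on a cover $\pi\colon(Y,B)\to(C,D)$ by automorphisms
over $C$. Let $(C',D')$ be a second cover of $(C,D)$, and let $\Gamma$ be a
finite set of morphisms of covers $Y\to C'$ which is stable under
$\gamma\mapsto\gamma g$ for $g\in G$. For a flat or de Rham bundle $E$ over
$(C',D')$, put
$$
\Ind E:=\bigoplus_{\gamma\in\Gamma}\gamma^*E.
$$
The identifications $g^*\gamma^*E=(\gamma g)^*E$ make $\Ind$ a functor with
values in \emph{equivariant} bundles over $(Y,B)$. This definition makes
sense over any base.

The next lemma is a special case of the functoriality of $C^{-1}$
(cf.\ \cite{Sh}). We include the short proof.

\begin{lemma}\label{pullback}
Assume that the covers, the action of $G$ and the elements of $\Gamma$ are
all given over $(\tilde C,\tilde D)$. Then $\Phi$ takes equivariant de Rham
bundles over $(Y,B)$ to equivariant flat bundles. For de Rham bundles $V$
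over $(C,D)$ and $E$ over $(C',D')$, there are isomorphisms of equivariant
flat bundles
$$
\Phi(\pi^*V)\cong\pi^*\Phi(V),\qquad \Phi(\Ind E)\cong\Ind\Phi(E).
$$
\end{lemma}

\begin{proof}
By the infinitesimal lifting property of log \'etale morphisms
\cite[\S3]{Ka}, each $\tilde F_\alpha$ lifts uniquely to a log Frobenius
lifting on the preimage of $\tilde C_\alpha$ in any cover. By uniqueness,
these liftings commute with every morphism $g$ of covers. Use them to compute
$\Phi$ on all covers. Then $g^*$ carries the maps $\zeta_\alpha$ and
$h_{\alpha\beta}$ of the target of $g$ to those of its source, and $g^*$
commutes with $\Gr$. Hence the identity $F^*g^*=g^*F^*$ respects the local
connections and the gluing maps. It defines a natural isomorphism
$\Phi\circ g^*\cong g^*\circ\Phi$, which is compatible with composition of
morphisms because the identity $F^*g^*=g^*F^*$ is. Applying this to $\pi$ and
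to the elements of $G$ and $\Gamma$ gives all the assertions.
\end{proof}

The arithmetic input is \cite[Theorem 6.2]{Fa}, translated into the language
of $C^{-1}$ by \cite[Proposition 4.1]{LSZ15} and its logarithmic version
\cite{LSYZ}. We state it with the non-optimal bound on $p$ used in
\cite[\S2]{LS}.

\begin{theorem}[Faltings]\label{faltings}
Consider a projective semistable family of relative dimension $d$ over a
projective log curve over $W(k)$, smooth outside the divisor. Assume that its
logarithmic Hodge and de Rham cohomology sheaves are locally free and that
its Hodge spectral sequence degenerates. Let $\bar H$ be the reduction modulo
$p$ of its logarithmic Gau{\ss}-Manin system of degree $w$. If
$p>\rank\bar H+w+d+1$, then $\Phi(\bar H)\cong\bar H$ as flat bundles, where
$\Phi$ refers to the reduction of the log curve modulo $p^2$.
\end{theorem}

Only the existence of this isomorphism will be used. We end the section with
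a descent statement.

\begin{lemma}\label{descent}
Let $\pi\colon(Y,B)\to(C,D)$ be a Galois cover of connected curves with group
$G$, and let $E,E'$ be flat bundles over $C$ without poles.
\begin{itemize}
\item[(i)] Every $G$-stable Hodge filtration on $\pi^*E$ is the pullback of a
Hodge filtration on $E$ of the same level.
\item[(ii)] If $\pi^*E\cong\pi^*E'$ as equivariant flat bundles, then
$E\cong E'$ as flat bundles.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By Galois descent, the filtration descends to the generic fiber of $E$.
As $C$ is a smooth curve, it extends uniquely to a filtration $\Fil$ of $E$
by subbundles. Then $\pi^*\Fil$ and the given filtration are filtrations by
subbundles which agree generically, so they are equal. The linear maps
$\Fil^l\to(E/\Fil^{l-1})\otimes\Omega^1_C$ induced by $\nabla$ vanish
generically, hence everywhere.

(ii) We have $E=(\pi_*\pi^*E)^G$, and similarly for $E'$. The resulting
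isomorphism $E\cong E'$ is horizontal generically, hence everywhere.
\end{proof}

\section{Equivariant Gau{\ss}-Manin systems}\label{sec:GM}

In this section we work over $\C$. Let $V\neq0$ be a motivic de Rham bundle
over $U$, and let $C$ be the smooth compactification of $U$. Choose
$X\to U^\circ$, of relative dimension $d$, and $w$ as in Definition
\ref{def:motivic}. By the semistable reduction theorem \cite{KKMS}, after
shrinking $U^\circ$ there is a finite morphism $\rho\colon C'\to C$ of
connected smooth projective curves, \'etale over $U^\circ$, such that the
pullback of $X$ extends to a projective semistable family over $C'$.

\begin{notation}\label{setup}
Let $\pi\colon Y\to C$ be the Galois closure of $\rho$, and $G$ its group.
\begin{itemize}
\item $D=C-U^\circ$, and $D'\subset C'$, $B\subset Y$ are its reduced
preimages.
\item $Y^\circ=\pi^{-1}U^\circ$ and $Y_U=\pi^{-1}U$.
\item $\Gamma$ is the set of all $C$-morphisms $Y\to C'$.
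\item $\bar H$ is the logarithmic Gau{\ss}-Manin system of degree $w$ of the
semistable family.
\end{itemize}
\end{notation}

By \cite{St} and \cite{Il}, the logarithmic Hodge and de Rham cohomology
sheaves of the family are locally free, the Hodge spectral sequence
degenerates, and $\bar H$ is a de Rham bundle over $(C',D')$ of level
$\leq w$ with nilpotent residues. We shall use two theorems of Deligne.

\begin{theorem}[Deligne]\label{deligne}
\leavevmode
\begin{itemize}
\item[(i)] \cite[II, 5.2]{De70} Consider two logarithmic flat bundles with
nilpotent residues over a Riemann surface. Every horizontal holomorphic map
between them which is defined outside the poles extends holomorphically.
\item[(ii)] \cite[1.12--1.13]{De87} The variation of Hodge structure
underlying a Gau{\ss}-Manin system is a direct sum
$\bigoplus_{j=1}^nL_j\otimes W_j$. Here the $L_j$ are complex variations of
Hodge structure whose local systems are irreducible and pairwise
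non-isomorphic, and the $W_j$ are nonzero constant complex Hodge structures.
\end{itemize}
\end{theorem}

The extension in (i) preserves a group action, or filtrations by subbundles,
whenever the original map does. It is algebraic if the original map is
algebraic, and also, by GAGA, if the curve is projective.

\begin{proposition}\label{decomposition}
There are equivariant de Rham bundles $M_1,\dots,M_n$ of level $\leq w$ over
$(Y,B)$, nonzero filtered vector spaces $W_j$, and subspaces
$W'_j\subset W_j$ with the induced filtrations, such that
$\dim\Hom_G(M_i,M_j)=\delta_{ij}$ and
$$
\Ind\bar H\cong\bigoplus_jM_j\otimes W_j,\qquad
\pi^*V\cong\bigoplus_j(M_j\otimes W'_j)|_{Y_U}
$$
as equivariant de Rham bundles.
\end{proposition}

\begin{proof}
Let
$$
H=\rho_*\rho^*H^w_{dR}(X/U^\circ)=H^w_{dR}(X\times_CC'/U^\circ).
$$
This Gau{\ss}-Manin system contains $H^w_{dR}(X/U^\circ)$ as a filtered
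direct factor, so it contains $V|_{U^\circ}$ with the induced filtration.
Since $Y^\circ\times_CC'$ is the disjoint union of the graphs of the elements
of $\Gamma$, we have an equivariant identification
$(\Ind\bar H)|_{Y^\circ}=\pi^*H$.

Write $H=\bigoplus_jL_j\otimes W_j$ as in Theorem \ref{deligne} (ii). Choose
a homogeneous basis of each $W_j$. Shifting the bigradings of $L_j$ and $W_j$
in opposite directions, we may assume that its first vector $e_j$ has type
$(0,0)$. The matrix units of the $W_j$ act on $\pi^*H$ by horizontal
equivariant endomorphisms. As $\Ind\bar H$ has nilpotent residues, they
extend to algebraic endomorphisms of $\Ind\bar H$, by Theorem \ref{deligne}
(i). Let $M_j\subset\Ind\bar H$ be the image of the extended projector onto
$\pi^*L_j\otimes e_j$, with the induced filtration. The matrix units give the
first isomorphism. It is filtered over $Y^\circ$, hence over $Y$.
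Restriction to $Y^\circ$ and Galois descent embed $\Hom_G(M_i,M_j)$ into the
space of maps of local systems $L_i\to L_j$. So Schur's lemma gives the
dimensions.

Again by Schur's lemma, the flat subbundle $V|_{U^\circ}\subset H$ equals
$\bigoplus_jL_j\otimes W'_j$ for some subspaces $W'_j\subset W_j$. Taking a
basis of $W_j$ adapted both to $W'_j$ and to the filtration, we see that the
filtration induced by $H$ is the tensor product filtration. This gives the
second isomorphism over $Y^\circ$. At the points of $Y_U-Y^\circ$, the
residues of $\pi^*V$ vanish and those of the $M_j$ are nilpotent. Hence this
isomorphism and its inverse extend over $Y_U$.
\end{proof}

\section{Proof of the periodicity theorem}\label{sec:proof}

We begin with the count of idempotents.

\begin{lemma}\label{count}
Let $M_1,\dots,M_n$ be objects of a $k$-linear additive category with
$\dim\Hom(M_i,M_j)=\delta_{ij}$. Let $P_1,\dots,P_n$ be nonzero objects, and
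suppose that
$$
\bigoplus_jP_j^{\oplus m_j}\cong\bigoplus_jM_j^{\oplus m_j}
\qquad\text{with all } m_j\geq1.
$$
Then there is a permutation $\tau$ of $\{1,\dots,n\}$ such that
$P_j\cong M_{\tau(j)}$ for all $j$.
\end{lemma}

\begin{proof}
The endomorphism algebra of the right side is
$R=\prod_j\mathrm{Mat}_{m_j}(k)$. It acts faithfully on $k^m$, where
$m=\sum_jm_j$. The left side provides $m$ nonzero orthogonal idempotents of
$R$, so each of them has rank one on $k^m$. An idempotent of rank one lies in
a single factor of $R$ and is conjugate there to a diagonal matrix unit.
Therefore each $P_j$ is isomorphic to some $M_{\tau(j)}$. Every $M_i$ admits
a nonzero map to the right side, hence to some $P_j$. Thus $\tau$ is
surjective, and so bijective.
\end{proof}

Now spread out all the data of Notation \ref{setup} and Proposition
\ref{decomposition} over $S=\Spec A$, with $A\subset\C$ finitely generated.
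We keep the same letters for the models, and denote fibers by a subscript.
After shrinking $S$, we may assume the following.
\begin{itemize}
\item[(a)] $S$ is smooth over $\Z$. The order of $G$ and all primes
$\leq\rank\bar H+w+d+1$ are invertible on $S$.
\item[(b)] $(C,D)$, $(C',D')$ and $(Y,B)$ are projective log curves over $S$
with geometrically connected fibers, and $U$ is the complement in $C$ of a
union of components of $D$. The maps $\rho$, $\pi$ and $\gamma\in\Gamma$ are
covers, and $\pi$ is Galois with group $G$ on every geometric fiber.
\item[(c)] The family over $C'$ is projective and semistable, and smooth
outside $D'$. Its logarithmic Hodge and de Rham cohomology sheaves are
locally free, and its Hodge spectral sequence degenerates. In particular the
formation of $\bar H$ commutes with base change.
\item[(d)] The graded pieces of $V$ and of the $M_j$ are locally free, those
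of the $W_j$ and $W'_j$ are free, and the two isomorphisms of Proposition
\ref{decomposition} hold over $S$.
\end{itemize}

\begin{lemma}\label{schur}
After shrinking $S$, we have $\dim\Hom_G(M_{i,s},M_{j,s})=\delta_{ij}$ for
every geometric point $s$ of $S$.
\end{lemma}

\begin{proof}
Put $E=\mathcal Hom(M_i,M_j)$ and consider the $A$-linear map
$$
H^0(Y,E)\longrightarrow
H^0(Y,E\otimes\omega)\oplus\bigoplus_{g\in G}H^0(Y,E),\qquad
u\longmapsto\bigl(\nabla u,\ (gu-u)_{g}\bigr).
$$
Since $Y$ is projective over $S$, the cohomology modules of $E$ and
$E\otimes\omega$ are finitely generated. After shrinking $S$ they are free,
and so commute with base change. We may also assume that the cokernel of the
map is free. The kernel of its fiber at $s$, which is
$\Hom_G(M_{i,s},M_{j,s})$, then has dimension independent of $s$. At the
point $\Spec\C\to S$ this dimension is $\delta_{ij}$.
\end{proof}

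Fix such an $S$. Let $s\colon\Spec k\to S$ be any geometric point of positive
characteristic, and let $\tilde s\colon\Spec W_2(k)\to S$ be any lifting of
$s$. All flow operators below are taken with respect to the fibers over
$\tilde s$.

\begin{proposition}\label{permutation}
There is a permutation $\tau$ of $\{1,\dots,n\}$ such that, for all $j$,
$$
\Phi(M_{j,s})\cong M_{\tau(j),s}
$$
as equivariant flat bundles over $(Y_s,B_s)$.
\end{proposition}

\begin{proof}
As $S$ is smooth over $\Z$, the point $\tilde s$ lifts to $W(k)$. So Theorem
\ref{faltings} gives an isomorphism $\Phi(\bar H_s)\cong\bar H_s$. Applying
the functor $\Ind$ and Lemma \ref{pullback}, we get isomorphisms of
equivariant flat bundles
$$
\Phi(\Ind\bar H_s)\cong\Ind\Phi(\bar H_s)\cong\Ind\bar H_s.
$$
Put $m_j=\rank W_j$. As a de Rham bundle, $M_j\otimes W_j$ is a direct sum of
$m_j$ copies of $M_j$ with shifted filtrations. Since $\Phi$ preserves direct
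sums and ignores shifts, we obtain
$$
\bigoplus_j\Phi(M_{j,s})^{\oplus m_j}\cong\bigoplus_jM_{j,s}^{\oplus m_j}.
$$
The $\Phi(M_{j,s})$ are nonzero because $\Phi$ preserves ranks. By Lemma
\ref{schur}, we may apply Lemma \ref{count} in the category of equivariant
flat bundles over $(Y_s,B_s)$.
\end{proof}

It remains to bring the resulting periodic flow down to $U_s$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $f$ be the order of $\tau$, and put $a_j=\rank W'_j$. Define equivariant
de Rham bundles of level $\leq w$ over $(Y_U,B\cap Y_U)_s$ by
$$
N_0=N_f=\pi^*V_s,\qquad
N_r=\bigoplus_j\bigl(M_{\tau^r(j),s}\bigr)^{\oplus a_j}\big|_{Y_{U,s}}
\quad(0<r<f).
$$
By Proposition \ref{decomposition}, the second formula also describes $N_0$
and $N_f$, up to shifting the filtration on each summand. So Proposition
\ref{permutation} gives isomorphisms of equivariant flat bundles
$\Phi(N_r)\cong N_{r+1}$ for $0\leq r<f$.

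We construct inductively de Rham bundles $V_r$ over $U_s$, without poles and
of level $\leq w$, such that $\pi^*V_r\cong N_r$ as equivariant de Rham
bundles. Take $V_0=V_s$. Given $V_r$ with $r<f$, let $V_{r+1}$ be the flat
bundle $\Phi(V_r)$ over $U_s$. Lemma \ref{pullback}, applied over
$(U,D\cap U)_{\tilde s}$, gives equivariant isomorphisms
$$
\pi^*V_{r+1}\cong\Phi(\pi^*V_r)\cong\Phi(N_r)\cong N_{r+1}.
$$
By Lemma \ref{descent} (i), the Hodge filtration of $N_{r+1}$ descends to
$V_{r+1}$. This completes the induction.

Finally $\pi^*V_f\cong N_f=\pi^*V_0$, so $\Phi(V_{f-1})=V_f\cong V_0$ by
Lemma \ref{descent} (ii). Hence $V_s$ is periodic of period $f$. As $f$
divides $n!$, which depends neither on $s$ nor on $\tilde s$, the de Rham
bundle $V$ is periodic.
\end{proof}

\begin{remark}
The compactification is essential for Lemma \ref{schur}. Over an affine curve
in characteristic $p$, every $p$-th power of a function is a horizontal
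endomorphism, so the spaces $\Hom_G(M_{j,s},M_{j,s})$ would be
infinite-dimensional.
\end{remark}

\begin{remark}
The permutation $\tau$ does depend on $s$. Let $X\to U$ be the map
$y\mapsto y^N$ of $\mathbb G_m$. We may take $C'=Y=\mathbb P^1$ and
$G=\mu_N$. The $M_j$ are then the bundles $(\sO_Y,d)\otimes\chi$, for $\chi$
a character of $G$, and $\tau$ is the map $\chi\mapsto\chi^p$.
\end{remark}

\end{document}
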